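\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tm}{\theta_{\min}}
\newcommand{\BIC}{\mathrm{BIC}}
\DeclareMathOperator{\nei}{ne}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{The sample complexity of Ising model selection\\ with Bayesian information criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations the extended BIC needs to select the neighborhoods in an Ising model with $p$ nodes, maximum degree $d$ and weakest interaction $\tm$. Under the assumptions of Barber and Drton, a penalty of $\lambda\ge(4+\eps)\log p$ per neighbor succeeds when $n\gtrsim\lambda/\tm^2+d^2/\lambda$, with no restriction on the size of the candidate models. Both terms and the constant $4$ are sharp. The second term comes from the bias of the maximum likelihood estimator. It is negligible for models of bounded width, where we obtain the rate $\log(np)/\tm^2$ with no further assumption. In general it keeps the criterion from reaching the information-theoretic bound $\log(p)/\tm^2$. We give another procedure that reaches this bound up to an additive term $d\log^2d$.
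\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $V=[p]$. A random vector $Z\in\{-1,1\}^p$ follows an Ising model on $G$ if
\[
\Pr(Z=z)\propto\exp\Big\{\sum_{\{v,w\}\in E}\theta_{vw}z_vz_w\Big\},
\]
where $\theta_{vw}\ne0$ for every edge. We put $\theta_{vw}=0$ for all other pairs. The problem is to recover $G$ from $n$ independent copies of $Z$. We write $d$ for the maximum degree and $\tm$ for the smallest of the values $|\theta_{vw}|$, $\{v,w\}\in E$. To avoid trivial cases, we replace them by $\max\{d,1\}$ and $\min\{\tm,1\}$.

Given the other coordinates, $Z_v$ follows a logistic regression whose active covariates are the neighbors $\nei(v)$ of $v$. Let $\ell_J$ be the supremum of the log-likelihood when $Z_v$ is regressed on $(Z_w:w\in J)$. The extended Bayesian information criterion \cite{CC08,CC12} estimates $\nei(v)$ by minimizing
\begin{equation}\label{eq:bic}
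\BIC(J)=-2\ell_J+\lambda|J|,\qquad \lambda=\log n+2\gamma\log p,\quad\gamma\ge0,
\end{equation}
over the sets $J$ with at most $q$ elements, for some $q\ge d$. Barber and Drton \cite{BD} proved that this method is consistent under the conditions (B1)--(B3) recalled in Section~\ref{sec:ising}, if $\gamma$ is large enough and
\[
n\gtrsim q^3\log p+q\lambda/\tm^2 .
\]

In this paper we show that, under the same conditions, the correct requirement is
\begin{equation}\label{eq:rate}
n\gtrsim\frac{\lambda}{\tm^2}+\frac{d^2}{\lambda}.
\end{equation}
This sample size suffices for every $q\ge d$, including $q=p-1$, and no sample size of smaller order does. One might have hoped that the first term alone would suffice, since it is of the order of the lower bound of Santhanam and Wainwright \cite{SW}. We prove that it does suffice for all models of bounded width $\max_v\sum_w|\theta_{vw}|$, even without (B1)--(B3). Under (B1)--(B3) alone, however, the second term can dominate, and no choice of $\gamma$ repairs this. The obstacle lies in the criterion and not in the problem: a procedure that avoids maximized likelihoods succeeds with $n\gtrsim\log(p)/\tm^2+d\log^2d$.

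The closest earlier results concern Bayesian variable selection in a single logistic regression with fixed design. Lee, Chae and Martin \cite{LCM} allow $\tm^2\asymp\log(p)/n$ when $d^3\log p=o(n)$. Li and Lu \cite{LL} relax the latter condition to $d^2\log p=o(n)$ and $d^3=o(n\log p)$, under third and fourth moment conditions on the design. These conditions keep $d$ below $\sqrt{n/\log p}$. In contrast, \eqref{eq:rate} allows $d$ up to a multiple of $\min\{n/\log p,\sqrt{n\log p}\}$, which can be of order $n^{2/3}$. For Ising models, $\ell_1$-penalized regression succeeds with $n\gtrsim d^3\log p$ under an incoherence condition \cite{RWL}. The efficient algorithms in \cite{VMLC,KM,WSD} need no such condition, but their guarantees are exponential in the width, which may be of order $\sqrt d$ under (B1)--(B3). For bounded width, the bounds in \cite{KM,WSD} are of order $\log(p)/\tm^4$.

Our proofs use the small-ball method \cite{Men}, the self-concordance of the logistic loss \cite{Bach}, and a bound on Shtarkov sums due to Chardon, Pathak and Zhivotovskiy \cite{CPZ}. It is well known that many nuisance parameters bias likelihood inference \cite{MT,SC,Lin}. Here we find the exact point at which this bias defeats model selection. The main difference from \cite{BD} is that we never approximate the likelihood by a quadratic uniformly over the candidate models. Only the estimator in the true model is expanded, and larger models are handled by convexity.

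Section~\ref{sec:logistic} treats logistic regression with random covariates. Section~\ref{sec:ising} contains the main result for Ising models and its converse. Section~\ref{sec:beyond} gives the procedure that removes the term $d^2/\lambda$, and Section~\ref{sec:disc} discusses what remains open. The longer proofs are in the Appendix.

\section{Logistic regression with random covariates}\label{sec:logistic}

\subsection{Setup}

Let $(X_i,Y_i)\in\R^p\times\{-1,1\}$, $i\in[n]$, be i.i.d., with $n\ge2$ and $\E[Y_i\mid X_i]=\tanh(X_i^\top\theta)$. With $b(t)=\log(2\cosh t)$, the log-likelihood is
\[
\ell(\beta)=\sum_{i=1}^n\big\{Y_iX_i^\top\beta-b(X_i^\top\beta)\big\}.
\]
We identify $\R^J$ with the vectors in $\R^p$ supported on $J$ and set $\ell_J=\sup_{\beta\in\R^J}\ell(\beta)$. In this section $S$ is the support of $\theta$, the integer $d\ge1$ is a bound on $|S|$, and $\tm$ is any positive lower bound on $|\theta_j|$, $j\in S$. The penalty in \eqref{eq:bic} may be any $\lambda\ge\log n$.

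A vector is $s$-sparse if it has at most $s$ nonzero entries. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm. The letters $c,C$ denote positive constants that may change from line to line and depend only on the constants in the assumptions.

\subsection{Curvature conditions when covariates are random}

Fix $a\in(0,1)$. We use the following conditions, the second with respect to an integer $s$.
\begin{enumerate}
\item[(C1)] $|X_{1j}|\le1$ for all $j$.
\item[(C2)] $\Pr\big(|X_1^\top\theta|\le1/a,\ |X_1^\top u|\ge a\big)\ge2a$ for every $s$-sparse unit vector $u$.
\end{enumerate}
These conditions place no dimension-free upper bound on the moments of $X_1^\top u$. After rescaling the covariates, they follow from the assumptions of \cite{BD}.

\begin{lemma}\label{lem:moments}
Suppose that $\|\theta\|\le b_0$, that $|S|\le s$, and that $\E(X_1^\top u)^2\ge b_1$ and $\E|X_1^\top u|^3\le b_2$ for all $s$-sparse unit vectors $u$. Then (C2) holds with $a$ depending only on $(b_0,b_1,b_2)$.
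\end{lemma}
\begin{proof}
H\"older's inequality gives $b_1\le b_1/2+b_2^{2/3}\Pr\{(X_1^\top u)^2\ge b_1/2\}^{1/3}$, so this probability is at least $b_1^3/(8b_2^2)$. Markov's inequality gives $\Pr(|X_1^\top\theta|>1/a)\le(ab_0)^3b_2$. Now take $a$ small.
\end{proof}

\begin{lemma}\label{lem:design}
Assume (C2). If $m\le s$ and $m\log(2p)\le cn$, then with probability at least $1-e^{-cn}$,
\begin{equation}\label{eq:design}
\#\{i:|X_i^\top\theta|\le1/a,\ |X_i^\top u|\ge a\}\ge an\quad\text{for all $m$-sparse unit vectors }u.
\end{equation}
\end{lemma}
\begin{proof}
For a fixed support of $u$, the events in (C2) form a class of VC dimension $O(m)$. The largest difference between their frequencies and their probabilities therefore has mean at most $C\sqrt{m/n}\le a/2$. By the bounded difference inequality, it exceeds $a$ with probability at most $e^{-a^2n/2}$. There are at most $p^m$ supports to consider.
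\end{proof}

\subsection{Bounds on likelihood ratios}

\begin{theorem}\label{thm:lr}
Let $\eps\in(0,1)$ and $q\ge d$, and assume (C1) and (C2) with respect to $2q$. There is a constant $C_0=C_0(a,\eps)$ such that, if
\begin{equation}\label{eq:n}
n\ge C_0\max\{d\lambda,\ \lambda/\tm^2,\ d^2/\lambda\},
\end{equation}
then both of the following hold with probability at least $1-pe^{-(1-\eps)\lambda/2}$.
\begin{enumerate}
\item[(a)] For all $J\supseteq S$ with $|J|\le2q$, we have $2(\ell_J-\ell_S)\le(1-\eps/4)\lambda|J\setminus S|$.
\item[(b)] For all $J\not\supseteq S$ with $|J|\le q$ and $|J\setminus S|\le4|S\setminus J|/\eps$, we have $\ell_S-\ell_J\ge\lambda|S\setminus J|$.
\end{enumerate}
\end{theorem}
\noindent The proof is in Appendix~\ref{app:lr}.

\subsection{Consistency of extended BIC in logistic regression}

\begin{theorem}\label{thm:logistic}
Under the conditions of Theorem~\ref{thm:lr}, the set $S$ is the unique minimizer of $\BIC(J)$ over $|J|\le q$ with probability at least $1-pe^{-(1-\eps)\lambda/2}$.
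\end{theorem}
\begin{proof}
Let $J\ne S$, $r=|J\setminus S|$ and $k=|S\setminus J|$. If $r>4k/\eps$, then (a) applied to $J\cup S$ gives
\[
\BIC(J)-\BIC(S)\ge-(1-\eps/4)r\lambda+(r-k)\lambda>0 .
\]
Otherwise $k\ge1$, and (b) shows that the difference is at least $2k\lambda-k\lambda>0$.
\end{proof}

\section{Consistency of extended BIC for Ising models}\label{sec:ising}

We say that BIC \emph{succeeds} if, for every node $v$, the set $\nei(v)$ uniquely minimizes \eqref{eq:bic} over $J\subseteq V\setminus\{v\}$ with $|J|\le q$. The assumptions of \cite{BD}, with respect to an integer $s$, are as follows.
\begin{enumerate}
\item[(B1)] $\sum_w\theta_{vw}^2\le b_0^2$ for every node $v$.
\item[(B2)] $\E(Z^\top u)^2\ge b_1$ for every $s$-sparse unit vector $u$.
\item[(B3)] $\E|Z^\top u|^3\le b_2$ for every $s$-sparse unit vector $u$.
\end{enumerate}
Condition (B1) implies $d\tm^2\le\max\{1,b_0^2\}$.

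\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $q\ge d$, and assume (B1)--(B3) with respect to $2q$. There is a constant $C=C(b_0,b_1,b_2,\eps)$ such that, if
\[
n\ge C\big(\lambda/\tm^2+d^2/\lambda\big),
\]
then BIC succeeds with probability at least $1-p^2e^{-(1-\eps)\lambda/2}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:moments}, each of the $p$ regressions satisfies (C1) and (C2). Condition \eqref{eq:n} holds because $d\le\max\{1,b_0^2\}/\tm^2$. Apply Theorem~\ref{thm:logistic} and a union bound.
\end{proof}

\begin{corollary}\label{cor:exp}
Consider a sequence of models satisfying (B1)--(B3) with respect to $2q$, for any $q\ge d$. Suppose that $p\to\infty$, $p\le n^\kappa$ and $\log p\le n^\tau$, with $\kappa\in(0,\infty]$ and $\tau\in(0,1)$. Suppose also that $\tm\ge n^{-\phi/2}$ for some $\phi<1-\tau$, and that $d^2=o(n\log(np))$. Then BIC succeeds with probability tending to one for every fixed $\gamma\ge0$ with $\gamma>2-1/(2\kappa)$.
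\end{corollary}
\begin{proof}
We have $\lambda\ge(1/\kappa+2\gamma)\log p$ with $1/\kappa+2\gamma>4$, and $\lambda\asymp\log(np)=O(n^\tau)$. Apply Theorem~\ref{thm:main} with $\eps$ small.
\end{proof}

For comparison, Theorem 3.1 of \cite{BD} requires $d\le q\le n^\psi$ with $\psi<(1-\tau)/3$, and $\phi<1-\psi-\tau$. The next theorem shows that our conditions cannot be relaxed.

\begin{theorem}\label{thm:sharp}
There are absolute constants $b_0,b_1,b_2$ for which the following holds. Let $p>q\ge d\ge1$, $\gamma\ge0$ and $0<\vartheta\le d^{-1/2}$ depend on $n$. Consider the Ising models on $p$ nodes that have degree at most $d$ and $\tm\ge\vartheta$, and that satisfy (B1)--(B3) for all $s$. The infimum over these models of the probability that BIC succeeds tends to zero if
\begin{enumerate}
\item[(i)] $n=o(\lambda/\vartheta^2+d^2/\lambda)$, or
\item[(ii)] $\lambda=o(n)$ and $\limsup\lambda/\log p<4$.
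\end{enumerate}
\end{theorem}

The term $d^2/\lambda$ is forced by the following example. The \emph{twin model} of order $k\ge2$ joins each of the nodes $1$ and $2$ to each node of a set $S$ of $k$ further nodes, with all interactions equal to $k^{-1/2}$. The remaining nodes are isolated.

\begin{proposition}\label{prop:twin}
The twin model satisfies (B1)--(B3) for all $s$, with absolute constants. If $k/n^{1/2}\to\infty$ and $k/n^{2/3}\to0$, then in the regression for node $1$,
\[
\Pr\big(\ell_{S\cup\{2\}}-\ell_S\ge ck^2/n\big)\to1 .
\]
\end{proposition}
\noindent The proof is in Appendix~\ref{app:twin}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $g_{vw}$ be the sum of $Z_vZ_w$ over the sample, and put $x=g_{vw}/n$. In the regression for node $v$,
\[
2(\ell_{\{w\}}-\ell_\emptyset)=n\{(1+x)\log(1+x)+(1-x)\log(1-x)\}\in[\,g_{vw}^2/n,\ 2g_{vw}^2/n\,].
\]
Models with at most one edge, of weight at most $1$, satisfy (B1)--(B3) with absolute constants.

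In case (ii), take the empty graph. The $g_{vw}$ are pairwise independent. The moderate deviation principle for the binomial law gives $\Pr(g_{vw}^2>n\lambda)=e^{-(1+o(1))\lambda/2}$. The expected number of pairs with $g_{vw}^2>n\lambda$ thus tends to infinity. By Chebyshev's inequality such a pair exists with probability tending to one, and then BIC fails.

In case (i), we may pass to a subsequence on which $n\vartheta^2/\lambda$ either tends to zero or is bounded below. If it tends to zero, take a single edge $\{v,w\}$ of weight $\vartheta$. Then $\E g_{vw}^2/n\le1+n\vartheta^2=o(\lambda)$, so the empty set beats $\{w\}$ with probability tending to one.

If it is bounded below, then $d\lambda=O(n)$ and $n\lambda/d^2\to0$. Hence $\lambda^3/n=(d\lambda/n)^2(n\lambda/d^2)\to0$. We can therefore choose $k$ with $\sqrt{n\lambda}=o(k)$ and $k=o(\min\{d,n^{2/3}\})$. The twin model of order $k$ belongs to the class, and $k^2/(n\lambda)\to\infty$. By Proposition~\ref{prop:twin}, $S\cup\{2\}$ beats $S$ with probability tending to one.
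\end{proof}

\begin{remark}
Let $\log p=n^\tau$, $d=n^\psi$ and $\vartheta=n^{-\phi/2}$, with $\psi\le\phi$ and fixed $\gamma>2$. Then BIC is uniformly consistent if $\phi<1-\tau$ and $\psi<(1+\tau)/2$, and it is not if either inequality is strictly reversed. Moreover, $\lambda/\vartheta^2+d^2/\lambda\ge2d/\vartheta$ for all $\lambda$. So when $\vartheta=d^{-1/2}$, no sequence of values of $\gamma$ works with $n=o(d^{3/2})$.
\end{remark}

Finally, we show that bounded width makes all other assumptions unnecessary, at any temperature. The reduction to weak interactions by conditioning is taken from Dagan et al.\ \cite{DDDK}.

\begin{lemma}\label{lem:width}
If $\max_v\sum_w|\theta_{vw}|\le\Omega$, where $\Omega\ge1$, then the regression at each node satisfies (C2) for all $s$, with $a$ depending only on $\Omega$.
\end{lemma}
\begin{proof}
The local fields $f_v=\sum_w\theta_{vw}Z_w$ are bounded by $\Omega$, so we only need a lower bound on $|Z^\top u|$ for a unit vector $u$. Select each node independently with probability $1/(8\Omega)$. Let $U$ be the set of selected nodes $v$ for which the sum of $|\theta_{vw}|$ over the selected $w$ is at most $1/4$. By Markov's inequality, each node lies in $U$ with probability at least $1/(16\Omega)$. Fix an outcome with $\|u_U\|^2\ge1/(16\Omega)$, and condition on the spins outside $U$. Lemma~\ref{lem:ising} then applies to $Z_U$.

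Put $F=\sum_{v\in U}u_v(Z_v-\tanh f_v)$. Flipping $Z_j$ changes $F$ by at most $2|u_j|+2\sum_{v\in U}|u_v\theta_{vj}|$, so $\Var F\le C\|u_U\|^2$. Also,
\[
\Cov(Z^\top u,F)=\sum_{v\in U}u_v^2\,\E\sech^2f_v\ge\|u_U\|^2\sech^2\Omega .
\]
Hence $\Var(Z^\top u)\ge c$. Let $Z'$ be a conditionally independent copy of $Z$. Then $(Z-Z')^\top u$ has second moment at least $c$ and, by Lemma~\ref{lem:ising}, third absolute moment at most $C$. As in Lemma~\ref{lem:moments}, $\Pr(|(Z-Z')^\top u|\ge2c)\ge2c$ for a smaller $c$. It follows that $\Pr(|Z^\top u|\ge c)\ge c$.
\end{proof}

\begin{corollary}\label{cor:width}
For every Ising model of width at most $\Omega$ and every $q\ge d$, BIC succeeds with probability at least $1-p^2e^{-(1-\eps)\lambda/2}$ if $n\ge C(\Omega,\eps)\,\lambda/\tm^2$.
\end{corollary}
\begin{proof}
We may take $\Omega\ge1$. Then $d\le\Omega/\tm$, which gives \eqref{eq:n}. Apply Lemma~\ref{lem:width}, Theorem~\ref{thm:logistic} and a union bound.
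\end{proof}

Fano's inequality, applied to the graphs with one edge, shows that every method needs $n\gtrsim\log(p)/\tm^2$ \cite{SW}. Corollary~\ref{cor:width} with fixed $\gamma>2$ is therefore optimal up to a constant whenever $1/\tm$ is at most polynomial in $p$.

\section{Selection without maximized likelihoods}\label{sec:beyond}

The graphs with one edge satisfy (B1)--(B3), so the lower bound $\log(p)/\tm^2$ also holds under these conditions. It can nearly be attained.

\begin{theorem}\label{thm:opt}
Let $d$ be a known bound on the degree, and assume (B1)--(B3) with respect to $2d$. There is a randomized procedure, depending only on $(d,b_0,b_1,b_2)$, that recovers all neighborhoods with probability at least $1-1/p$ whenever
\[
n\ge C\big(\log(p)/\tm^2+d\log p+d\log^2(ed)\big).
\]
\end{theorem}

When $d=O(\tm^{-2})$, as holds for the true maximum degree, the second term is absorbed by the first. The proof rests on an estimator whose bias is negligible in almost linear dimension.

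\begin{proposition}\label{prop:est}
Consider a logistic regression with $D$ covariates that satisfies (C1) and the conditions of Lemma~\ref{lem:moments} with $s=D$. If $n\ge CD\log^2(eD)$, there is a randomized estimator $\check\theta$ such that, for every unit vector $u$ and all $1\le t\le n/C$,
\[
\Pr\big(|u^\top(\check\theta-\theta)|>C\sqrt{t/n}\big)\le3e^{-t}.
\]
\end{proposition}

The estimator, constructed in Appendix~\ref{app:est}, averages a Markov chain that reads the data in blocks. Apart from a rarely active projection, the chain maps Gaussian laws centered at the unknown $\theta$ to Gaussian laws centered at $\theta$, exactly. The reason is sufficiency, as in the exchange algorithm \cite{MGM} and in co-sufficient sampling \cite{BJ}. The averaging is that of \cite{PJ}. For other approaches to bias reduction in high dimension, see \cite{Kol,Lin}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
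Fix a node, let $S$ be its neighborhood, and let $\theta$ be its vector of interactions. For $|U|\le2d$, let $\check\theta^U$ be the estimator computed from the covariates in $U$. With $C$ as in Proposition~\ref{prop:est}, put $\Lambda=40C^2\log(p)/n$. Call a set $J$ with $|J|\le d$ \emph{acceptable} if $\|\check\theta^{J\cup T}_T\|^2\le\Lambda|T|$ for all nonempty $T$ disjoint from $J$ with $|T|\le d$. The procedure returns an acceptable set of smallest size.

For $1\le k\le d$, there are at most $p^{2k}$ pairs $(U,T)$ with $U\supseteq S\cup T$, $|T|=k$ and $|U\setminus S|\le k$. For each of them, apply Proposition~\ref{prop:est} with $t=10k\log p$ to a $\frac12$-net of the unit sphere of $\R^T$ of size at most $5^k$. This shows that
\[
\|\check\theta^U_T-\theta_T\|^2\le\Lambda|T|
\]
for all such pairs and all nodes, except with probability $3p\sum_{k\ge1}(5p^{-8})^k\le1/p$.

On this event $S$ is acceptable. If $J\ne S$ and $|J|\le|S|$, take $T=S\setminus J$ and $U=J\cup S$. Then $T\ne\emptyset$ and $|U\setminus S|\le|T|$. Since $\tm^2>4\Lambda$, we get $\|\check\theta^U_T\|\ge\sqrt{|T|}(\tm-\sqrt\Lambda)>\sqrt{\Lambda|T|}$. So $J$ is not acceptable.
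\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the sample complexity of neighborhood selection with the extended BIC up to a constant factor. Theorem~\ref{thm:opt} determines the minimax sample complexity under (B1)--(B3), up to a constant factor, whenever $d\log^2d=O(\log(p)/\tm^2)$. This covers the case $\log p\ge\log^2d$ and the case $d\tm^2\le1/\log d$. In the remaining range our upper and lower bounds differ by a factor of at most $O(\log d)$, and we have not been able to close this gap.

All procedures considered here search over subsets, and we make no claim about their computational cost. The guarantees for BIC continue to hold if the search is restricted to any list of candidates that contains the true neighborhood.

\appendix

\section{Proofs for likelihood and score results}\label{app:lr}

We condition on the design matrix $X$, whose entries lie in $[-1,1]$. Put
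\[
\eta=X\theta,\quad\mu_i=\tanh\eta_i,\quad w_i=\sech^2\eta_i,\quad W=\diag(w_i),\quad\xi=Y-\mu .
\]
For $v\in\R^n$, write $|v|_k=(\sum_iw_i|v_i|^k)^{1/k}$. Products and quotients of vectors are taken entrywise. Define
\[
\Delta_i(s)=b(\eta_i+s)-b(\eta_i)-\mu_is,\qquad\rho_i(s)=\tanh(\eta_i+s)-\mu_i-w_is,
\]
and $\rho(v)=(\rho_i(v_i))_i$. Since $|b'''|\le2b''$, we have $b''(t+s)\ge e^{-2|s|}b''(t)$ for all $s,t$. Taylor's formula with integral remainder and the convexity of $\Delta_i$ then give
\begin{equation}\label{eq:sc}
|\rho_i(s)|\le2\Delta_i(s),\qquad\Delta_i(s)\ge\tfrac1{15}w_i\min\{s^2,|s|\},\qquad\Delta_i(s)\le4w_is^2\ \text{ if }|s|\le1 .
\end{equation}

Assume that $H=X_S^\top WX_S\succeq c_0nI$. Let $\mathcal V$ be the column space of $X_S$, and let $P=X_SH^{-1}X_S^\top$. Then $PW$ is the orthogonal projection onto $\mathcal V$ for the norm $|\cdot|_2$, and $PWP=P$. With $h=d/(c_0n)$,
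\begin{equation}\label{eq:lev}
|P_{ij}|\le h,\qquad\|v\|_\infty\le\sqrt h\,|v|_2\quad\text{and}\quad|v|_4^2\le\sqrt h\,|v|_2^2\quad\text{for }v\in\mathcal V .
\end{equation}

\subsection{The estimator in the true model}

\begin{lemma}\label{lem:mle}
Let $\lambda\ge\max\{1,\log n\}$ and $\max\{d\lambda/n,\,d^2/(n\lambda)\}\le\omega\le c$. With probability at least $1-3e^{-\lambda}$, the function $\ell$ has a maximizer $\hat\theta$ on $\R^S$, and $\delta=X(\hat\theta-\theta)$ satisfies
\[
\|\delta\|_\infty^2+\|P\xi\|_\infty^2\le C\omega,\qquad|\delta|_4^4+|\delta-P\xi|_2^2\le C\omega\lambda .
\]
\end{lemma}
\begin{proof}
Each $(P\xi)_i$ is a sum of independent centered terms that are bounded by $2h$ and have total variance $P_{ii}\le h$. By Bernstein's inequality and $n\le e^\lambda$, with probability at least $1-2e^{-\lambda}$,
\[
\|P\xi\|_\infty\le C(\sqrt{h\lambda}+h\lambda)\le C\sqrt\omega .
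\]

Next we apply Lemma~\ref{lem:tal} to $P\xi=\sum_j\xi_jPe_j$ in the space $(\mathcal V,|\cdot|_4)$. Since $\E(P\xi)_i^4\le Ch^2$, we have $\E|P\xi|_4\le C(nh^2)^{1/4}$. By \eqref{eq:lev}, each summand has norm at most $2h^{3/4}$. Also by \eqref{eq:lev}, a functional of norm one has the form $v\mapsto f^\top Wv$ with $f\in\mathcal V$ and $|f|_2\le h^{1/4}$. Its value at $P\xi$ is $f^\top\xi$, which has variance at most $\sqrt h$. So with probability at least $1-e^{-\lambda}$,
\[
|P\xi|_4^4\le C(nh^2+h\lambda^2+h^3\lambda^4)\le C\omega\lambda .
\]

Let $R=32|P\xi|_4^2$, so that $\sqrt hR\le C\omega$. If $z\in\mathcal V$ and $|z|_2\le R$, then $\|P\xi+z\|_\infty\le C\sqrt\omega\le1$. By \eqref{eq:sc} and \eqref{eq:lev},
\[
|P\rho(P\xi+z)|_2\le|\rho(P\xi+z)/w|_2\le8|P\xi+z|_4^2\le R/2+16\sqrt hR^2\le R .
\]
Brouwer's theorem gives such a $z$ with $z=-P\rho(P\xi+z)$. Then $\delta=P\xi+z$ lies in $\mathcal V$, obeys the stated bounds, and solves $X_S^\top(\xi-W\delta-\rho(\delta))=0$. This is the likelihood equation on $\R^S$.
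\end{proof}

\subsection{Bounding the score function}

Let $\hat\xi=Y-\tanh(\eta+\delta)=\xi-W\delta-\rho(\delta)$, and let $g=X^\top\hat\xi$ be the score at $\hat\theta$. Thus $g_S=0$. For $x\in\R^n$, put $\tilde x=x-PWx$. Since $(PWx)^\top\hat\xi=0$ and $\tilde x^\top W\delta=0$,
\begin{equation}\label{eq:score}
x^\top\hat\xi=\tilde x^\top\big(\xi-\rho(\delta)\big).
\end{equation}

\begin{lemma}\label{lem:score}
If in addition $p\le e^\lambda$, then with probability at least $1-5e^{-\lambda}$ the conclusions of Lemma~\ref{lem:mle} hold together with
\[
\|g\|_\infty\le C_1\sqrt{n\lambda},\qquad\|\hat\theta-\theta\|_\infty\le C_1\sqrt{\lambda/n}.
\]
\end{lemma}
\begin{proof}
For $j\notin S$, let $v=\tilde x/\sqrt n$, where $x$ is the $j$-th column of $X$. For $j\in S$, let $v=\sqrt n\,X_SH^{-1}e_j$. By \eqref{eq:score} and the likelihood equation, $v^\top(\xi-\rho(\delta))$ equals $g_j/\sqrt n$ in the first case and $\sqrt n(\hat\theta_j-\theta_j)$ in the second.

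In both cases $|v|_2\le C$ and, by \eqref{eq:lev}, $\|v\|_\infty\le C\sqrt{d/n}$. Bernstein's inequality gives $|v^\top\xi|\le C\sqrt\lambda$ except with probability $2e^{-2\lambda}$, and we take a union bound over $j$. Finally, $|v^\top\rho(\delta)|\le8|v|_2|\delta|_4^2\le C\sqrt{\omega\lambda}$.
\end{proof}

\subsection{Bounding the likelihood function}

We now prove Theorem~\ref{thm:lr}. We may assume that $\pi_0=pe^{-(1-\eps)\lambda/2}<1$, so that $\log p\le\lambda/2$. Let
\[
\omega=\max\{d\lambda/n,\ \lambda/(n\tm^2),\ d^2/(n\lambda)\}.
\]
By taking $C_0$ large, we make $\omega$ as small as we wish and $\lambda\ge\log n$ as large as we wish.

Let $r_0=c_2n/\lambda$, where $c_2$ is a small constant that depends only on $a$. Then $4d/\eps\le r_0$. By Lemma~\ref{lem:design}, we may assume \eqref{eq:design} with $m=\min\{2q,\lfloor2r_0\rfloor\}$. This gives $H\succeq c_0nI$. By \eqref{eq:sc}, it also gives
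\[
\Phi(u):=\sum_i\Delta_i(X_i^\top u)\ge2c_1n\min\{\|u\|^2,\|u\|\}\quad\text{for all $m$-sparse }u .
\]
The constants $c_0$, $c_1$ and $C_1$ depend only on $a$, so we can require $C_1\sqrt{c_2}\le c_1/2$. We work on the event of Lemma~\ref{lem:score}.

Let $T$ be disjoint from $S$, with $r=|T|\le r_0$ and $|S\cup T|\le2q$. Recall that $g_S=0$ and $b''(\eta_i+\delta_i+s)\ge e^{-2|\delta_i|}b''(\eta_i+s)$. For $u\in\R^{S\cup T}$ we obtain
\begin{align}
\ell(\hat\theta+u)-\ell_S&\le g^\top u-(1-2\|\delta\|_\infty)\Phi(u)\label{eq:exp}\\
&\le C_1\sqrt{rn\lambda}\,\|u\|-c_1n\min\{\|u\|^2,\|u\|\}.\label{eq:crude}
\end{align}

\paragraph{False models.}
Let $J$ be as in (b), and put $T=J\setminus S$ and $k=|S\setminus J|$. Then $r\le4k/\eps\le r_0$. Lemma~\ref{lem:score} gives $|\hat\theta_j|\ge\frac12\sqrt{\lambda/(n\omega)}$ for $j\in S$. So if $\hat\theta+u\in\R^J$, then
\[
\|u\|\ge s:=\tfrac12\sqrt{k\lambda/(n\omega)},\qquad\text{where }s\le\tfrac12 .
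\]
Moreover, $C_1\sqrt{rn\lambda}\le4C_1ns\sqrt{\omega/\eps}\le c_1ns/2$. Hence \eqref{eq:crude} is at most $-c_1ns^2/2=-c_1k\lambda/(8\omega)\le-k\lambda$. This proves (b).

\paragraph{True models with $1\le r\le r_0$.}
The bound \eqref{eq:crude} is negative when $\|u\|>R_r:=(C_1/c_1)\sqrt{r\lambda/n}$. So $\ell_{S\cup T}=\ell(\hat\theta+\hat u)$ for some $\hat u$ with $\|\hat u\|\le R_r$. By \eqref{eq:exp},
\[
\Phi(\hat u)\le2g^\top\hat u\le Cr\lambda .
\]

For a small $\zeta>0$, cover the ball of radius $R_r$ in $\R^T$ by at most $(3/\zeta)^r$ closed balls $B$ of radius $\zeta R_r$. Let $u_B$ minimize the coercive function $\Phi$ over $\{u\in\R^{S\cup T}:u_T\in B\}$, and put $v=Xu_B$. These vectors depend only on the design, and $\E\exp\{v^\top\xi-\Phi(u_B)\}=1$. Let $t=(1-\eps/2)\lambda/2$. By Markov's inequality,
\begin{equation}\label{eq:markov}
v^\top\xi\le\Phi(u_B)+rt\quad\text{for all }B,
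\end{equation}
except with probability $(3/\zeta)^re^{-rt}$.

Choose $B$ containing $\hat u_T$. Then $\Phi(u_B)\le\Phi(\hat u)\le Cr\lambda$, and $g^\top\hat u\le g^\top u_B+C\zeta r\lambda$ because $g_S=0$. The coordinates of $u_B$ in $S$ are unconstrained, so $X_S^\top(Wv+\rho(v))=0$. Since $\delta\in\mathcal V$, this gives $v^\top W\delta=-\delta^\top\rho(v)$, and hence
\[
g^\top u_B=v^\top\hat\xi=v^\top\xi+\delta^\top\rho(v)-v^\top\rho(\delta).
\]
By \eqref{eq:sc}, $|\delta^\top\rho(v)|\le2\|\delta\|_\infty\Phi(u_B)$. Treating the indices with $|v_i|\le1$ and with $|v_i|>1$ separately, we also get
\[
|v^\top\rho(\delta)|\le8\sum_iw_i|v_i|\delta_i^2\le8\sqrt{15\Phi(u_B)}\,|\delta|_4^2+120\|\delta\|_\infty^2\Phi(u_B).
\]
By Lemma~\ref{lem:mle}, both quantities are at most $C\sqrt\omega\,r\lambda$. Inserting these bounds and \eqref{eq:markov} into \eqref{eq:exp} yields
\[
\ell_{S\cup T}-\ell_S\le rt+\Phi(u_B)-\Phi(\hat u)+C(\zeta+\sqrt\omega)r\lambda\le rt+\eps r\lambda/8,
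\]
once $\zeta$ and $\omega$ are small. The right side equals $(1-\eps/4)r\lambda/2$, as (a) requires.

\paragraph{True models with $r>r_0$.}
For any design and any $J\supseteq S$, Lemma 2.2 of \cite{CPZ} gives
\[
\E e^{\ell_J-\ell(\theta)}\le\sum_{k\le|J|}\binom nk .
\]
Here $|J|\le2r$, so the sum is at most
\[
\lambda^{2r}(1+1/\lambda)^n\le\exp(2r\log\lambda+r/c_2)\le e^{\eps r\lambda/8}.
\]
As $\ell_S\ge\ell(\theta)$, Markov's inequality gives $\ell_J-\ell_S\le rt+\eps r\lambda/8$ except with probability $e^{-rt}$.

\medskip
There are at most $p^r$ sets $T$ of size $r$, and $3pe^{-t}/\zeta=3\pi_0e^{-\eps\lambda/4}/\zeta\le\pi_0/4$. The total failure probability is therefore at most
\[
e^{-cn}+5e^{-\lambda}+\sum_{r\ge1}(\pi_0/4)^r\le\pi_0 .
\]
This completes the proof of Theorem~\ref{thm:lr}.\qed

\section{Why is the quadratic term needed?}\label{app:twin}

We prove Proposition~\ref{prop:twin}, beginning with the assumptions. Condition (B1) holds with $b_0=1$. The law of $(Z_1,Z_2)$ is proportional to $\cosh^k((z_1+z_2)/\sqrt k)\in[1,e^2]$, so each value has probability at least $1/(4e^2)$. Given $(Z_1,Z_2)$, the other spins are independent, and those in $S$ have mean $\tanh((Z_1+Z_2)/\sqrt k)$.

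Let $u$ be a unit vector, and let $u'$ be $u$ with its first two entries removed. The conditional mean of $Z^\top u$ is within $2\|u'\|$ of $u_1Z_1+u_2Z_2$. Together with Hoeffding's inequality, this gives (B3). The conditional variance is at least $\|u'\|^2\sech^22$, which gives (B2) when $\|u'\|\ge1/4$. If $\|u'\|<1/4$, the conditional mean is at least $1/4$ for one value of $(Z_1,Z_2)$, and (B2) follows again.

Now let $X_i\in\R^k$, $Y_i$ and $Y_i'$ be the $i$-th observations of $Z_S$, $Z_1$ and $Z_2$. We use the notation of Appendix~\ref{app:lr} with $d=k$, so that $\eta_i=k^{-1/2}\sum_jX_{ij}$. Given $X$, the vectors $Y$ and $Y'$ are independent, and both have mean $\mu$. We will show that the score ${Y'}^\top\hat\xi$ of node $2$ is at least of order $k$.

\paragraph{The design.}
The matrix $\bar H=\E[w_1X_1X_1^\top]$ has eigenvalues in $[c,C]$, by (C2) and (B3). The matrix Bernstein inequality \cite{Tr} gives $\|H/n-\bar H\|=o_P(1)$, since $k\log k=o(n)$. By permutation symmetry, $\bar H^{-1}=\alpha I+\alpha'\mathbf 1\mathbf 1^\top/k$ with $\alpha\ge c$ and $|\alpha'|\le C$. Hence $nP_{ii}=\alpha k+\alpha'\eta_i^2+o_P(k)$ uniformly in $i$. As $w_i\eta_i^4$ is bounded,
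\begin{equation}\label{eq:diag}
\big|(P_{ii}-\alpha k/n)_i\big|_2=o_P(k/\sqrt n).
\end{equation}

Let $\tilde\mu=\mu-PW\mu$ and $m_n=n^{-1}\sum_iw_i\mu_iX_i$. Then $\|\E m_n\|\le C$ and $\E\|m_n-\E m_n\|^2\le k/n$. Therefore
\[
\frac{|\tilde\mu|_2^2}{n}=\frac{|\mu|_2^2}{n}-m_n^\top(H/n)^{-1}m_n=\min_{u\in\R^k}\E\big[w_1(\mu_1-X_1^\top u)^2\big]+o_P(1).
\]
By symmetry, the minimum equals $\min_{s\in\R}\E[\sech^2(\eta_1)(\tanh\eta_1-s\eta_1)^2]$. The law of $\eta_1$ converges to a mixture of $N(0,1)$, $N(2,1)$ and $N(-2,1)$. Since $\tanh$ is not linear, the minimum has a positive limit. Thus $|\tilde\mu|_2^2\ge cn$ with probability tending to one.

\paragraph{The bias of the score.}
Apply Lemma~\ref{lem:mle} with $\sqrt k$ in place of $\lambda$ and with $\omega=k^{3/2}/n\to0$. The product $\omega\lambda$ in the lemma then equals $k^2/n$. For $|s|\le1$ we have $\rho_i(s)=-w_i\mu_is^2+O(w_i|s|^3)$, so
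\[
\big|\rho(\delta)/w+\mu\,(P\xi)^2\big|_2\le C\|\delta\|_\infty|\delta|_4^2+\|\delta+P\xi\|_\infty|\delta-P\xi|_2=o_P(k/\sqrt n).
\]
Put $f_i=\tilde\mu_i\mu_i$, so that $|f|_2\le|\tilde\mu|_2\le\sqrt n$. Since $\tilde\mu^\top\xi=O_P(\sqrt n)=o_P(k)$, equation \eqref{eq:score} gives
\[
\mu^\top\hat\xi=Q+o_P(k),\qquad Q=\sum_iw_if_i(P\xi)_i^2 .
\]
We have $\sum_iw_if_i=|\tilde\mu|_2^2$, so by \eqref{eq:diag},
\[
\E[Q\mid X]=\sum_iw_if_iP_{ii}=\alpha k|\tilde\mu|_2^2/n+o_P(k).
\]
Write $Q=\xi^\top B\xi$ with $B=P\diag(w_if_i)P$. Using $\sum_jw_jP_{ij}^2=P_{ii}\le h$ and the Cauchy--Schwarz inequality, we find
\[
\sum_{j,l}w_jw_lB_{jl}^2=\sum_{i,j}w_iw_jf_if_jP_{ij}^2\le hn,\qquad\sum_jw_jB_{jj}^2\le\sum_jw_jP_{jj}\sum_iw_if_i^2P_{ij}^2\le h^2n .
\]
Hence $\Var(Q\mid X)\le2hn+4h^2n=O(k)$.

Finally, $(Y'-\mu)^\top\hat\xi=O_P(\sqrt n)$ by conditional independence. Thus ${Y'}^\top\hat\xi\ge ck$ with probability tending to one. Since $b''\le1$,
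\[
\ell_{S\cup\{2\}}-\ell_S\ge\max_s\big\{s\,{Y'}^\top\hat\xi-ns^2/2\big\}\ge c^2k^2/(2n).
\]
This proves Proposition~\ref{prop:twin}.\qed

\section{Proof of Proposition~\ref{prop:est}}\label{app:est}

Let $\eps>0$ be a small constant. It is fixed in Section~\ref{sec:contr}, and until then the constants $c,C$ do not depend on it. Set
\[
L=\lceil\eps^{-2}\log n\rceil,\qquad m=\lfloor n/(4L)\rfloor,\qquad\alpha=\eps/m,\qquad\sigma^2=\alpha/(4L).
\]
The assumption on $n$, with a large enough constant, makes $n/(D\log^2n)$ large. We may therefore assume that $m\ge64DL/\eps$.

\subsection{Regular blocks}

Let $a$ be given by Lemma~\ref{lem:moments}, and let $K$ be a large constant. Call a matrix $A$ with rows $x_i^\top$ \emph{regular} if $\|A\|^2\le Km$ and, for every unit vector $u$, at least $am/2$ rows satisfy $|x_i^\top u|\ge a$.

Form $4L$ disjoint groups of $m$ observations. By the matrix Chernoff inequality \cite{Tr}, the design matrix of a group has expected squared norm at most $2mb_2^{2/3}+D\log(2D)\le Km/2$. Let $N$ be the least number of rows that must be deleted from it to bring its squared norm to at most $Km$. Then $\Pr(N=0)\ge1/2$, and changing one row changes $N$ by at most one. The bounded difference inequality gives first $\E N\le\sqrt m$ and then $\Pr(N>am/2)\le e^{-cm}$.

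Combining this with Lemma~\ref{lem:design}, each group contains a regular submatrix with probability at least $1-2e^{-cm}$. So at least $2L$ groups do, except with probability $2^{4L}(2e^{-cm})^{2L}\le e^{-cn}$. On the exceptional event we put $\check\theta=0$. Otherwise we choose regular submatrices $A_1,\dots,A_{2L}$ from distinct groups, using only the covariates, and let $y_1,\dots,y_{2L}$ be their response vectors. From now on we condition on the covariates.

\subsection{The chain}

Let $\Pi$ be the projection onto the ball of radius $R=b_0+2$ about the origin. Put $\alpha_s=\alpha+(2s-1)\sigma^2$, which lies in $[\alpha,2\alpha]$ for $1\le s\le2L$. Let $G_s,G_s'$ be independent standard Gaussian vectors. Starting from $\beta_0=0$, define
\begin{equation}\label{eq:chain}
z_s=\beta_{s-1}+\sigma G_s+\alpha_sA_s^\top y_s,\qquad\beta_s=\Pi z_s-\alpha_sA_s^\top y_s'+\sigma G_s' .
\end{equation}
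Here $y_s'$ is drawn from $\nu_{s,\Pi z_s}$, where $\nu_{s,z}$ is the law on sign vectors given by
\[
\nu_{s,z}(y)\propto\exp\big\{-\|z-\alpha_sA_s^\top y\|^2/(2\alpha_s)\big\}.
\]
The estimator is $\check\theta=L^{-1}\sum_{s=L+1}^{2L}\beta_s$.

Suppose for the moment that $\Pi$ is omitted and that $\beta_0\sim N(\theta,\alpha I)$. We claim that then
\begin{equation}\label{eq:exact}
\beta_s\sim N\big(\theta,(\alpha+2s\sigma^2)I\big)\quad\text{for all }s .
\end{equation}
By induction, $\beta_{s-1}+\sigma G_s\sim N(\theta,\alpha_sI)$, independently of $y_s$. The joint density of $(z_s,y_s)$ is thus proportional to
\[
\exp\Big\{-\frac{\|z-\alpha_sA_s^\top y-\theta\|^2}{2\alpha_s}+\theta^\top A_s^\top y\Big\}\ \propto\ \exp\Big\{-\frac{\|z-\alpha_sA_s^\top y\|^2}{2\alpha_s}+\frac{\theta^\top z}{\alpha_s}\Big\}.
\]
So $\nu_{s,z_s}$ is the conditional law of $y_s$ given $z_s$. Hence $z_s-\alpha_sA_s^\top y_s'$ has the same law as $z_s-\alpha_sA_s^\top y_s$, namely $N(\theta,\alpha_sI)$, and \eqref{eq:exact} follows.

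\subsection{Contraction}\label{sec:contr}

Fix $s$, write $A=A_s$ with rows $x_i^\top$, and let $M=\alpha_sAA^\top$. Then $\|M\|\le2K\eps\le1/4$. Let $\varphi$ be $1$-Lipschitz, and put $\bar\varphi(z)=\E\varphi(z+\sigma G)$ for a standard Gaussian vector $G$. Any choice of vectors $a_i=\pm2\alpha_sx_i$ satisfies
\begin{equation}\label{eq:steps}
\|a_i\|^2\le16\alpha^2D\le\eps^2\sigma^2,\qquad\Big\|\sum_ia_ia_i^\top\Big\|\le\Gamma:=16K\eps^2/m .
\end{equation}
For $\|z\|\le R$, let $F(y)=\bar\varphi(z-\alpha_sA^\top y)$ and $\Psi(z)=\E F(y)$, where
\[
y\sim\nu_{s,z}(y)\propto\exp(z^\top A^\top y-y^\top My/2).
\]
We show that $\Psi$ is $(1-\eps^2)$-Lipschitz on this ball.

Let $u$ be a unit vector, $v=Au$, and $g=\nabla\bar\varphi(z-\alpha_sA^\top y)$. Then
\[
\partial_u\Psi=\E[g^\top u]+\Cov(F,v^\top y).
\]
Let $M^\circ$ be $M$ with its diagonal set to zero, so that $\|M^\circ\|\le\|M\|$. Given the other signs, $y_i$ has mean $\tanh f_i$, where $f=Az-M^\circ y$. In this section we put $w_i=\sech^2f_i$ and $W=\diag(w_i)$.

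Write $y^i$ for $y$ with its $i$-th sign flipped, and define $R_i$ by
\[
F(y^i)-F(y)=2\alpha_sy_ix_i^\top g+R_i .
\]
Lemma~\ref{lem:smooth} and \eqref{eq:steps} give $\sum_iR_i^2\le\eps^2\Gamma$ and $\sum_i(F(y^i)-F(y))^2\le4\Gamma$. Conditioning on the other signs shows that $\Cov(F,y_i-\tanh f_i)=\E[w_iy_i(F(y)-F(y^i))]/2$. With $U=\sum_iv_i\tanh f_i$, we obtain
\begin{equation}\label{eq:deriv}
\partial_u\Psi=\E\big[g^\top(I-\alpha_sA^\top WA)u\big]-\tfrac12\,\E\sum_iv_iw_iy_iR_i+\Cov(F,U).
\end{equation}

Since $\|f\|\le(R\sqrt K+1)\sqrt m$, all but $am/4$ of the $f_i$ are bounded by a constant. Regularity then gives $cmI\preceq A^\top WA\preceq KmI$. The first term of \eqref{eq:deriv} is therefore at most $1-c\eps$ in absolute value. The second is at most $\frac12\sqrt{Km}\,\eps\sqrt\Gamma\le C\eps^2$.

For the third term, Taylor's formula gives
\[
\big|U(y^j)-U(y)-2y_j(M^\circ Wv)_j\big|\le2\sum_i|v_i|(M^\circ_{ij})^2 .
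\]
The symmetric matrix with entries $(M^\circ_{ij})^2$ has row sums, and hence norm, at most $\|M\|^2$. It follows that $\sum_j(U(y^j)-U(y))^2\le16\|M\|^2\|v\|^2\le C\eps^2m$. By Lemma~\ref{lem:ising}, $\Var U\le C\eps^2m$ and $\Var F\le C\eps^2/m$. So the third term is at most $C\eps^2$.

Altogether $|\partial_u\Psi|\le1-c\eps+C\eps^2$, and we fix $\eps$ so small that this is at most $1-\eps^2$. The projection $\Pi$ and the first update in \eqref{eq:chain} do not increase Lipschitz constants. Hence $\E[\varphi(\beta_s)\mid\beta_{s-1}]$ is a $(1-\eps^2)$-Lipschitz function of $\beta_{s-1}$.

\subsection{Bias and fluctuations}

Let $\beta_s^\circ$ be the chain \eqref{eq:chain} started from $N(\theta,\alpha I)$. It can be coupled to agree with the chain in \eqref{eq:exact} until the projection first acts. We have $\|\alpha_sA_s^\top y_s\|\le2\eps\sqrt K\le1$ and $\alpha D\le\eps^2$. By the Gaussian tail bound, the projection acts at some step with probability at most $2Le^{-cm}$. Both chains have bounded second moments, so
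\[
\|\E\beta_s^\circ-\theta\|\le C(Le^{-cm})^{1/2}\le Cn^{-1/2}.
\]
For $s\ge L$, contraction gives $\|\E\beta_s-\E\beta_s^\circ\|\le C(1-\eps^2)^L\le C/n$. Therefore $\|\E\check\theta-\theta\|\le Cn^{-1/2}$.

Now consider the Doob martingale of $u^\top\check\theta$ along the $4L$ states $z_1,\beta_1,\dots,z_{2L},\beta_{2L}$. By contraction, each increment is a conditionally centered function of the new state, with Lipschitz constant at most $1/(\eps^2L)$. Given the past, the new state has the form $z\pm\alpha_sA_s^\top y+\sigma G$, where the law of $y$ is covered by Lemma~\ref{lem:ising}.

A $1$-Lipschitz function of this state is subgaussian with variance proxy $\sigma^2+C\Gamma\le C/m$. To see this, apply Gaussian concentration in $G$, and then Lemmas~\ref{lem:smooth} and~\ref{lem:ising} in $y$. Summing over the increments, $u^\top\check\theta$ is subgaussian with variance proxy $C/(mL)\le C/n$. Together with the bound on the bias and the exceptional probability $e^{-cn}$, this proves the proposition.\qed

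\section{Technical lemmas}

The first lemma is a form of Talagrand's inequality; see Klein and Rio \cite{KR}.

\begin{lemma}\label{lem:tal}
Let $\Sigma$ be a sum of independent centered random vectors in a finite-dimensional normed space, each of norm at most $U$. Suppose that $\Var f(\Sigma)\le\varsigma^2$ for every linear functional $f$ of norm one. Then, for an absolute constant $C$ and all $x>0$,
\[
\Pr\big\{\|\Sigma\|>C(\E\|\Sigma\|+\varsigma\sqrt x+Ux)\big\}\le e^{-x}.
\]
\end{lemma}

\begin{lemma}\label{lem:ising}
Let $y$ be a sign vector with law proportional to $\exp(f^\top y+y^\top My/2)$, where $f$ is arbitrary and $M$ is symmetric with $\|M\|\le1/4$. Suppose that $\sum_i(F(y^i)-F(y))^2\le\Gamma$ for all $y$. Then, for an absolute constant $C$ and all $t\in\R$,
\[
\E e^{t(F-\E F)}\le e^{Ct^2\Gamma}\qquad\text{and}\qquad\Var F\le2C\Gamma .
\]
\end{lemma}
\begin{proof}
Adding a multiple of $I$ to $M$ does not change the law, so we may assume $0\preceq M\preceq I/2$. For such $M$ and any $f$, Anari et al.\ \cite{AJKPV} prove the modified log-Sobolev inequality
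\[
\Ent(\psi)\le C\sum_i\E\Cov(\psi,\log\psi\mid y_{-i})\qquad\text{for all }\psi>0 .
\]
For $\psi=e^{tF}$, the $i$-th conditional covariance is at most $t^2(F(y^i)-F(y))^2\,\E[e^{tF}\mid y_{-i}]$. Thus $\Ent(e^{tF})\le Ct^2\Gamma\,\E e^{tF}$. Herbst's argument gives the first claim, and letting $t\to0$ gives the second.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\varphi$ be $1$-Lipschitz and $\bar\varphi(z)=\E\varphi(z+\sigma G)$. Suppose that $\|a_i\|\le\eps\sigma$ with $\eps\le1$, and that $\|\sum_ia_ia_i^\top\|\le\Gamma$. Then, for every $z$,
\[
\sum_i\big(\bar\varphi(z+a_i)-\bar\varphi(z)-a_i^\top\nabla\bar\varphi(z)\big)^2\le\eps^2\Gamma,\qquad\sum_i\big(\bar\varphi(z+a_i)-\bar\varphi(z)\big)^2\le4\Gamma .
\]
\end{lemma}
\begin{proof}
Put $B_{ij}=a_i^\top a_j/\sigma^2$ and
\[
\chi_i=\exp(a_i^\top G/\sigma-B_{ii}/2)-1-a_i^\top G/\sigma .
\]
The $i$-th remainder in the first sum equals $\Cov(\varphi(z+\sigma G),\chi_i)$, and $\Cov(\chi_i,\chi_j)=\sum_{k\ge2}B_{ij}^k/k!$. By Schur's inequality, the $k$-th entrywise power of $B$ has norm at most $\eps^{2(k-1)}\|B\|$, and $\|B\|\le\Gamma/\sigma^2$. So the covariance matrix of the $\chi_i$ has norm at most $\eps^2\Gamma/\sigma^2$.

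The first sum is at most this norm times $\Var\varphi(z+\sigma G)$, and the variance is at most $\sigma^2$ by the Gaussian Poincar\'e inequality. The second claim follows because $\|\nabla\bar\varphi\|\le1$.
\end{proof}

\end{document}
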